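\documentclass{amsart}
\usepackage{amsmath, amssymb, latexsym}
\title{Edge Numbers of Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\link}[2]{\ensuremath{\textrm{lk}_{#1}({#2})}}

\begin{document}

\begin{abstract}
The conjecture of Lutz and Nevo that a balanced join of cycles has
the most edges of any flag sphere of its dimension on $n$ vertices
is shown to be correct to within $2n$ edges, in every odd dimension
and for every $n$.
\end{abstract}


\maketitle

\section{Introduction}

This section states our results and places them in context.  The
terms used in it are defined in Sections 2 and 3.

A simplicial complex is \textit{flag} if its faces are exactly the
cliques of its graph.  A flag complex on $n$ vertices is therefore
determined by its \textit{missing edges}, the pairs of vertices that
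are not adjacent.  If the complex has dimension $d-1$, then
Tur\'{a}n's theorem \cite{turan} forces at least $n^2/(2d) - n/2$
missing edges.  Zykov \cite{zykov} extended this to the other face
numbers, and Frohmader \cite{frohmader} proved that the whole face
vector satisfies the Frankl-F\"{u}redi-Kalai inequalities \cite{ffk}
for $d$ colors.

The flag complexes that attain these bounds are far from being
manifolds.  For spheres and manifolds, it is believed that half as
many colors suffice.  Nevo and Petersen \cite[Conjecture~6.3]{np}
conjectured that the $\gamma$-vector of a flag sphere of dimension
$d-1$ satisfies the Frankl-F\"{u}redi-Kalai inequalities, which here
involve at most $d/2$ colors.  For even $d$, this would imply the
flag upper bound conjecture of Lutz and Nevo
\cite[Conjecture~6.3]{ln}: every face number is maximized by
$J_{d/2}(n)$, the join of $d/2$ cycles whose lengths are as equal as
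possible.  The case of edges was also conjectured by Adamaszek and
Hladk\'{y} \cite{ah1}.  It asks for about $n^2/d - 3n/2$ missing
edges, roughly twice as many as Tur\'{a}n's theorem provides.

The upper bound conjecture is known in dimension three, by Gal
\cite{gal} and Zheng \cite{zheng1}, and in dimension five, by Zheng
\cite{zheng1, zheng2}.  Adamaszek and Hladk\'{y} \cite{ah2} proved it
for manifolds when $n$ exceeds a threshold depending on $d$.  Their
proof uses the graph removal lemma, and the threshold is not
explicit.  See \cite{dflwz} for a recent account.  To our knowledge,
no published bound with the conjectured quadratic term holds for all
$d$ and $n$.  We prove such a bound, with an error that is linear in
$n$ and does not grow with the dimension.

\begin{theorem}\label{maintheorem}
Let $C$ be a flag homology manifold of odd dimension $d-1$ with $n$
vertices.  Then the number of edges of $C$ is at most
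$$\frac{d-2}{2d}\,n^2 + 3n - d.$$
In particular, it exceeds the number of edges of $J_{d/2}(n)$ by
less than $2n$.
\end{theorem}

We do not prove the conjecture itself, which would have $n$ in place
of $3n-d$.  On the other hand, our bound applies well beyond
manifolds.  It holds for every flag complex on $n \geq d$ vertices
that embeds in $\mathbb{R}^{d-1}$, and it passes to subgraphs and to
links.  This lets us bound the number $c_k(C)$ of faces with $k$
vertices as well.

\begin{theorem}\label{higher}
If $C$ is as in Theorem~\ref{maintheorem} and $1 \leq k \leq d/4$,
then
$$c_k(C) \leq \exp\Big(\frac{16k^2}{n} + \frac{k^3}{d^2}\Big)\,
c_k(J_{d/2}(n)).$$
\end{theorem}

The conjectured maximum is thus correct up to a factor $1+o(1)$
whenever $k = o(d^{2/3})$ and $k^2 = o(n)$.  For comparison, suppose
that $k$, $d/k$, and $n/d$ all tend to infinity.  Then Zykov's bound
is larger than the conjectured maximum by a factor of
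$\exp((\frac12+o(1))k^2/d)$, while ours is larger by a factor of only
$\exp(o(k^2/d))$.

As in \cite{ah2}, the only topology we need is the van Kampen-Flores
theorem.  It forbids certain complete multipartite subgraphs with
parts of sizes one and three, and we build such a subgraph in any
graph that is too dense.  We weight the vertices, choose a random
maximum clique, and enlarge as many of its vertices as we can to
parts of size three.  Done greedily, this loses a constant factor,
because the vertices available for different parts need not be
adjacent.  The main new step is Lemma~\ref{conflicts}.  It shows
that, on average, such conflicts use up only half of the missing
edges that the weights leave room for.

Several of the ingredients are borrowed.  The optimization of weights
is in the manner of Motzkin and Straus \cite{ms}.  Inequality
(\ref{count}) below is a weighted form of a count of Fajtlowicz
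\cite{fajtlowicz}, and Zheng \cite{zheng1, zheng2} proved the same
inequality for the facets of a pseudomanifold.  Kelly and Postle
\cite{kp} conjectured a local version of Fajtlowicz's bound, and we
recall Abiad, Kumar, and Pragada combining his count with a
Motzkin-Straus argument in work on that conjecture.  Averaging over a
random maximum independent set is used by Molloy and Reed
\cite[Chapter~21]{mr}.

Section 2 fixes terminology.  Section 3 reviews the theorems of
Tur\'{a}n and of van Kampen and Flores, and turns our problem into
one about graphs.  Section 4 solves that problem and deduces
Theorems~\ref{maintheorem} and~\ref{higher}.

\section{Preliminaries on flag complexes}

All graphs and complexes are finite, and graphs are simple.

\begin{definition}
\textup{For a simplicial complex $C$, let $c_k(C)$ be the number of
faces of $C$ with $k$ vertices.  For a graph $G$, let $c_k(G)$ be the
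number of cliques with $k$ vertices, and let $\omega(G)$ be the size
of a largest clique.}
\end{definition}

This is the indexing of \cite{frohmader}, so $c_1$ counts vertices
and $c_2$ counts edges.  A flag complex has the same numbers $c_k$ as
its graph.

The \textit{link} of a face $F$ of $C$, written \link{C}{F}, consists
of the faces disjoint from $F$ whose union with $F$ is a face.  If
$C$ is flag, then so is the link, and its graph is the subgraph
induced on the common neighbors of $F$.  The \textit{join} of two
complexes on disjoint vertex sets has as its faces the unions of a
face of one with a face of the other.  The join with two isolated
points is the \textit{suspension}.

\begin{definition}
\textup{A complex of dimension $d-1$ is a \textit{homology manifold}
if the link of each nonempty face $F$ has the integral homology of a
sphere of dimension $d-1-|F|$.  It is a \textit{homology sphere} if
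this also holds for $F = \emptyset$.}
\end{definition}

Every triangulation of a closed manifold is a homology manifold.
Links of nonempty faces of homology manifolds are homology spheres,
as are suspensions of homology spheres.

A flag homology manifold of dimension $d-1$ has at least $2d$
vertices.  Indeed, if $F$ is a facet and $v \in F$, then $F-v$ lies
in a second facet.  The new vertex of that facet is adjacent to every
vertex of $F$ except $v$, so these $d$ new vertices are distinct.

\begin{definition}
\textup{For $n \geq 4m$, let $J_m(n)$ be the join of $m$ cycles, each
of length $\lfloor n/m \rfloor$ or $\lceil n/m \rceil$, with $n$
vertices in all.}
\end{definition}

This is a flag sphere of dimension $2m-1$.

We will work with weights on the vertices of a graph $G$.  If $x$
assigns a real number $x_v$ to each vertex $v$, and $S$ is a set of
vertices, we write $x(S) = \sum_{v \in S} x_v$ and $x^S = \prod_{v
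\in S} x_v$.  Let $M(v)$ be the set of vertices other than $v$ that
are not adjacent to $v$.

\begin{definition}
\textup{The \textit{load} of a vertex $v$ is $\lambda_x(v) = x(M(v))
+ 3x_v$.}
\end{definition}

The coefficient 3 comes from the conjectured extremal example.  If
all weights in a join of cycles are 1, then the load of a vertex is
the length of its cycle.

\section{The Tur\'{a}n and van Kampen-Flores theorems}

Let $T_{n,m}$ be the complete $m$-partite graph on $n$ vertices with
parts as equal as possible.  The theorems of Tur\'{a}n and Zykov say
that $c_k(G) \leq c_k(T_{n,m})$ for every graph $G$ on $n$ vertices
with $\omega(G) \leq m$.  We will not need them, but they explain the
shape of our bounds.  The graph of $J_m(n)$ is $T_{n,m}$ together
with $n$ more edges.  If $j$ is the remainder of $n$ modulo $m$ and
$d = 2m$, this gives
\begin{equation}\label{joinedges}
c_2(J_m(n)) = \frac{m-1}{2m}\,n^2 - \frac{j(m-j)}{2m} + n
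\geq \frac{d-2}{2d}\,n^2 + n - \frac{d}{16}.
\end{equation}

The graph of $J_m(n)$ has cliques of size $2m$, so forbidding cliques
cannot give a bound like (\ref{joinedges}).  We need a larger family
of forbidden subgraphs.

\begin{definition}
\textup{Let $F(a,b)$ be the complete multipartite graph with $a$
parts of size one and $b$ parts of size three.  The \textit{Flores
number} $\varphi(G)$ of a graph $G$ is the largest value of $a+2b$
such that $G$ has a subgraph, not necessarily induced, isomorphic to
$F(a,b)$.}
\end{definition}

Taking $b=0$ shows that $\omega(G) \leq \varphi(G)$.  Passing to a
subgraph cannot increase the Flores number.  Passing to a subgraph on
neighbors of a vertex $v$ decreases it by at least one, since $v$ can
be added as a new part.

Van Kampen \cite{vankampen} and Flores \cite{flores} showed that the
join of $b$ copies of three points does not embed in a sphere of
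dimension $2b-2$.  We use the following form of their theorem, which
is \cite[Lemma~5]{ah2}.

\begin{theorem}[van Kampen-Flores]\label{vkf}
For $b \geq 1$, the graph of a flag homology sphere of dimension
$2b-2$ has no subgraph isomorphic to $F(0,b)$.
\end{theorem}

\begin{lemma}\label{topology}
Let $C$ be a flag complex with graph $G$.  Then $\varphi(G) \leq d$
in each of the following cases.
\begin{enumerate}
\item $C$ is a homology sphere of dimension $d-1$.
\item $C$ is a homology manifold of dimension $d-1$, and $d$ is even.
\item $C$ embeds in $\mathbb{R}^{d-1}$.
\end{enumerate}
\end{lemma}

Proof.  Suppose that $G$ contains $F(a,b)$ with $a+2b \geq d+1$.

In the first two cases, $b \geq 1$ because $\omega(G) = d$.  In the
second case, we may also assume that $a \geq 1$.  Indeed, if $a=0$,
then $2b \geq d+2$ by parity, and we can use $F(1,b-1)$ instead.  The
parts of size one form a face of $C$, and in both cases its link is a
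flag homology sphere.  This link has dimension $d-1-a \leq 2b-2$, and
its graph contains $F(0,b)$.  Suspending it until the dimension is
$2b-2$ contradicts Theorem~\ref{vkf}.

The third case is the usual deleted join argument; see
\cite[Chapter~5]{matousek}.  To a part $\{v\}$, assign the 0-sphere
$\{+v,-v\}$.  To a part of size three, assign the hexagon whose edges
are $\{+u,-v\}$ for distinct $u$ and $v$ in the part.  The join of
all these is a sphere of dimension $a+2b-1 \geq d$, on which changing
signs is the antipodal map.  Since $C$ is flag, each point of this
sphere has the form $t(+p) + (1-t)(-p')$, where $0 \leq t \leq 1$ and
the points $p$ and $p'$ lie in disjoint faces of $C$.  If $f$ embeds
$C$ in $\mathbb{R}^{d-1}$, send this point to
$$\big(2t-1,\ tf(p) - (1-t)f(p')\big) \in \mathbb{R}^d.$$
This map is continuous, odd, and never zero, contrary to the
Borsuk-Ulam theorem. $\Box$

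Our goal is now to show that a graph with small Flores number has
many missing edges.

\section{Proof of the edge bound}

We first give a way to select pairs of vertices.  Each pair will
later be added to a vertex of a maximum clique to form a part of size
three.

Let $P_1, \dots, P_r$ be disjoint sets of vertices of a graph, which
we call \textit{classes}.  Two vertices \textit{conflict} if they lie
in different classes and are not adjacent.  A \textit{good family} is
a family of two-element sets, each contained in a class and no two in
the same class, such that no two of the vertices used conflict.  For
nonnegative weights $y$ on the vertices of the classes, let $y_i^*$
be the largest weight in $P_i$, or 0 if $P_i$ is empty.  Let $D(y)$
be the sum of $y_uy_w$ over all ordered pairs $(u,w)$ of conflicting
vertices.

\begin{lemma}\label{pairs}
For all nonnegative weights $y$, there is a good family of size at
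least
$$\Phi(y) = \sum_{i=1}^r \big(2y(P_i) - 2y_i^* - y(P_i)^2\big)
- 2D(y).$$
\end{lemma}

Proof.  We use induction on the total number of vertices in the
classes.  The function $\Phi$ is continuous and is at most $\sum_i
(2y(P_i) - y(P_i)^2)$, so it attains a maximum, and we may assume
that $y$ is a maximizer.  If $\Phi(y) \leq 0$, as happens when there
are no vertices, the empty family will do.  So assume that $\Phi(y) >
0$.

Set $\beta(u,w) = 1$ if $u$ and $w$ are in the same class, including
the case $u=w$.  Set $\beta(u,w) = 2$ if they conflict, and
$\beta(u,w) = 0$ otherwise.  Write $B(y,z) = \sum_{u,w}
\beta(u,w)y_uz_w$ and $\mu_u = \sum_w \beta(u,w)y_w$.  Then
\begin{equation}\label{phi}
\Phi(y) = 2\sum_{i=1}^r \big(y(P_i) - y_i^*\big) - B(y,y).
\end{equation}

Maximality has two consequences.  First, $\mu_u \leq 1$ whenever $y_u
> 0$.  This is because lowering $y_u$ by a small $\delta > 0$ lowers
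the first term of (\ref{phi}) by at most $2\delta$, while it lowers
$B(y,y)$ by $2\delta\mu_u - \delta^2$.  Second, $y_i^* \leq y(P_i)/2$
for every $i$.  Otherwise, the largest weight in $P_i$ is positive
and is attained only once.  Lowering it slightly would then decrease
$B(y,y)$ without changing the first term.

Let $Y > 0$ be the total weight.  Choose a class $P_i$ at random,
with probability $y(P_i)/Y$.  Divide a circle of circumference 1 into
half-open arcs of lengths $y_w/y(P_i)$ for $w \in P_i$.  Pick a
uniformly random point of the circle, and let $A$ consist of the
vertices whose arcs contain this point and its antipode.  No arc is
longer than $1/2$, so $A$ has two elements.  Overall, each vertex $w$
belongs to $A$ with probability $2y_w/Y$.

Let $S$ consist of the chosen class together with all vertices that
conflict with a vertex of $A$.  For a vertex $u \in P_j$, the union
bound gives
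\begin{equation}\label{kill}
\Pr(u \in S) \leq \frac{y(P_j)}{Y} +
\sum_{w \textrm{ conflicts with } u} \frac{2y_w}{Y} = \frac{\mu_u}{Y}.
\end{equation}

Write $y = s + y'$, where $s$ agrees with $y$ on $S$ and is zero
elsewhere.  Replacing $y$ by $y'$ lowers the first term of
(\ref{phi}) by at most $2y(S)$, as no $y_j^*$ increases.  Since $0
\leq s \leq y$ and $\beta \geq 0$, we also have
$$B(y,y) - B(y',y') = 2B(s,y) - B(s,s) \geq B(s,y) =
\sum_{u \in S} y_u\mu_u.$$
Hence $\Phi(y) - \Phi(y') \leq \sum_{u \in S} y_u(2-\mu_u)$.  Every
term $y_u(2-\mu_u)$ is nonnegative, so (\ref{kill}) gives
$$\mathbb{E}\big[\Phi(y) - \Phi(y')\big] \leq \frac1Y \sum_u
y_u\,\mu_u(2-\mu_u) \leq \frac1Y \sum_u y_u = 1.$$

Fix an outcome with $\Phi(y') \geq \Phi(y) - 1$.  By the inductive
hypothesis, the classes $P_j \setminus S$ have a good family of size
at least $\Phi(y')$.  Adding $A$ to it gives a good family of size at
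least $\Phi(y)$. $\Box$

We next describe the classes to which the lemma will be applied.  Fix
a nonempty graph $G$ with vertex set $V$, and let $r = \omega(G)$.
For a clique $K$ of size $r$ and a vertex $v \in K$, let $Q_K(v)$ be
the set of vertices adjacent to every vertex of $K-v$.  This set
contains $v$, and we let $P_K(v) = Q_K(v) - v$.

No two vertices of $Q_K(v)$ are adjacent, for together with $K-v$
they would form a clique of size $r+1$.  Thus $P_K(v)$ consists of
the vertices outside $K$ whose only non-neighbor in $K$ is $v$.  In
particular, the sets $P_K(v)$ for $v \in K$ are disjoint.  Any vertex
outside $K$ and outside all of these sets has at least two
non-neighbors in $K$.

Now fix positive weights $x$ on $V$.  Let $D_K$ be the value of
$D(x)$ for the classes $P_K(v)$.  Let $Z = \sum_K x^K$, summed over
all cliques of size $r$, and choose such a clique $K$ at random with
probability $x^K/Z$.

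\begin{lemma}\label{conflicts}
If $\lambda_x(v) \leq 1$ for every vertex $v$, then
$$2\,\mathbb{E}[D_K] \leq \mathbb{E}\Big[\sum_{v \in K}
x(Q_K(v))\big(1 - x(Q_K(v))\big)\Big].$$
\end{lemma}

Proof.  Call a triple $(v,u,w)$ \textit{special} for $K$ if the
following hold:
\begin{enumerate}
\item $v \in K$ and $u \in Q_K(v)$;
\item $w \notin K$, and $w$ has exactly two non-neighbors in $K$, one
of which is $v$;
\item $w$ is not adjacent to $u$.
\end{enumerate}
Let $R_K$ be the sum of $x_ux_w$ over all special triples.

Fix $v \in K$ and $u \in Q_K(v)$.  A vertex that conflicts with $u$
has exactly one non-neighbor in $K$, so it is not the last entry of a
special triple.  Both the vertices that conflict with $u$ and the
vertices $w$ for which $(v,u,w)$ is special lie in $M(u) \setminus
Q_K(v)$.  Since $Q_K(v) - u \subseteq M(u)$, this set has weight
$$x(M(u)) + x_u - x(Q_K(v)) \leq 1 - x(Q_K(v)).$$
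Multiplying by $x_u$ and summing over $v$ and $u$ gives
$$D_K + R_K \leq \sum_{v \in K} x(Q_K(v))\big(1 - x(Q_K(v))\big).$$
It therefore suffices to prove that $\mathbb{E}[D_K] \leq
\mathbb{E}[R_K]$.  If $r=1$, then $D_K = 0$, so assume that $r \geq
2$.

Consider all triples $(J,u,w)$ in which $J$ is a clique of size
$r-2$, and $u$ and $w$ are distinct nonadjacent vertices, each
adjacent to all of $J$.  For such a triple, let $A(J,u,w)$ be the set
of vertices that are adjacent to all of $J \cup \{u\}$ and not
adjacent to $w$.  This set does not contain $w$.  Let $a(J,u,w)$ be
its weight.  We will show that
\begin{align}
Z\,\mathbb{E}[D_K]
&\leq \sum_{(J,u,w)} x^Jx_ux_w\, a(J,u,w)\,a(J,w,u) \label{first}\\
&\leq \sum_{(J,u,w)} x^Jx_ux_w\, a(J,u,w)^2 \label{second}\\
&\leq Z\,\mathbb{E}[R_K]. \label{third}
\end{align}

For (\ref{first}), a term on the left is $x^Kx_ux_w$, where $u \in
P_K(v)$ and $w \in P_K(v')$ conflict.  Put $J = K - \{v,v'\}$.  Then
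$v' \in A(J,u,w)$ and $v \in A(J,w,u)$, and the term equals
$x^Jx_ux_wx_{v'}x_v$.  This is one of the terms obtained by expanding
the right side.  As $K = J \cup \{v,v'\}$, different terms on the
left give different terms on the right.

For (\ref{second}), bound the product $a(J,u,w)\,a(J,w,u)$ by the
average of the squares of its two factors.  The two squares have the
same sum, since we may exchange $u$ and $w$.

For (\ref{third}), expanding the square gives a term
$x^Jx_ux_wx_px_{p'}$ for each ordered pair $p,p' \in A(J,u,w)$, where
$p = p'$ is allowed.  The set $K' = J \cup \{u,p\}$ is a clique of
size $r$, and $p' \in Q_{K'}(p)$.  The vertex $w$ lies outside $K'$,
its non-neighbors in $K'$ are exactly $u$ and $p$, and it is not
adjacent to $p'$.  So $(p,p',w)$ is special for $K'$, and our term is
the corresponding term $x^{K'}x_{p'}x_w$ of $Z\,\mathbb{E}[R_K]$.
From $K'$ and $(p,p',w)$, we can recover $u$ as the other
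non-neighbor of $w$ in $K'$, and then recover $J$.  Hence no term is
used twice. $\Box$

The factor of 2 gained here is exactly the one that multiplies $D(y)$
in Lemma~\ref{pairs}.  Combining the two lemmas gives a lower bound
on the Flores number.

\begin{lemma}\label{mainlemma}
Suppose that $0 < x_v \leq \varepsilon$ and $\lambda_x(v) \leq 1$ for
every vertex $v$ of $G$.  Then
$$\varphi(G) \geq 2x(V) - 2\varepsilon\,\omega(G).$$
\end{lemma}

Proof.  Let $K$ be any clique of size $r = \omega(G)$, and add up the
loads of its vertices.  The weight of a vertex is counted three times
if it is in $K$, once if it is in some $P_K(v)$, and at least twice
otherwise.  Each load is at most 1, so
\begin{equation}\label{count}
r \geq \sum_{v \in K} \lambda_x(v) \geq 2x(V) - \sum_{v \in K}
\big(x(P_K(v)) - x_v\big).
\end{equation}

Suppose that the classes $P_K(v)$ have a good family of size $b$.
For each $v \in K$, form a part consisting of $v$ and, if there is
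one, the pair of the family that lies in $P_K(v)$.  Every $v \in K$
is adjacent to the rest of $K$ and to all of $P_K(v')$ for $v' \neq
v$.  Vertices in different pairs are adjacent because they do not
conflict.  Thus $G$ contains $F(r-b,b)$, and $\varphi(G) \geq r+b$.
By Lemma~\ref{pairs},
$$\varphi(G) - r \geq \sum_{v \in K} \big(2x(P_K(v)) - 2\varepsilon -
x(P_K(v))^2\big) - 2D_K.$$

This holds for every $K$, so we may take expectations and apply
Lemma~\ref{conflicts}.  Abbreviating $P_K(v)$ and $Q_K(v)$ to $P$ and
$Q$, and using $x(Q) = x(P) + x_v$, we obtain
\begin{align*}
\varphi(G) - r &\geq \mathbb{E}\Big[\sum_{v \in K} \big(2x(P) -
2\varepsilon - x(P)^2 - x(Q) + x(Q)^2\big)\Big] \\
&\geq \mathbb{E}\Big[\sum_{v \in K} \big(x(P) - x_v\big)\Big] -
2\varepsilon r.
\end{align*}
By (\ref{count}), the last expectation is at least $2x(V) - r$.
$\Box$

It remains to find suitable weights in a graph with few missing
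edges.  This gives the theorem about graphs from which our other
results follow.

\begin{theorem}\label{restate}
Let $d$ be a positive integer, and let $G$ be a graph on $n \geq d$
vertices with $\varphi(G) \leq d$.  Then $G$ has at least
$$\frac{(n-d)^2}{d} - \frac{3n}{2}$$
missing edges.  Equivalently, $c_2(G) \leq \frac{d-2}{2d}n^2 + 3n -
d$.
\end{theorem}

Proof.  For weights $z$ on the vertex set $V$, let $q(z) = \sum_v
z_v\lambda_z(v)$.  This is a quadratic form with $\partial q/\partial
z_v = 2\lambda_z(v)$.  If $\mathbf{1}$ gives every vertex weight 1,
then $q(\mathbf{1})$ is $3n$ plus twice the number of missing edges.
So we must show that $q(\mathbf{1}) \geq 2(n-d)^2/d$.

Suppose not.  Then $n > d$, and there is a real number $t$ with $d <
t < n$ and $q(\mathbf{1}) < 2(n-t)^2/d$.  For $z \in [0,1]^V$ and $T
\geq 0$, define
$$\Psi(z,T) = 2T\big(z(V) - t\big) - q(z) - \frac{d\,T^2}{2}.$$
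This function is positive at $z = \mathbf{1}$ and $T = 2(n-t)/d$, and
it is negative for all $z$ once $T$ is large.  It therefore attains a
positive maximum at some point $(z,T)$.

Since $\Psi(z,0) \leq 0$, we have $T > 0$.  The derivative in $T$
must then vanish, which says that
\begin{equation}\label{critical}
2z(V) = dT + 2t.
\end{equation}
If $z_v > 0$, then decreasing $z_v$ cannot increase $\Psi$, so
$\lambda_z(v) \leq T$.

Let $G'$ be the subgraph induced on the vertices with $z_v > 0$,
which is nonempty by (\ref{critical}).  The weights $x = z/T$ on $G'$
satisfy the hypotheses of Lemma~\ref{mainlemma} with $\varepsilon =
1/T$.  Moreover, $\omega(G') \leq \varphi(G') \leq d$.  That lemma
and (\ref{critical}) give
$$d \geq \varphi(G') \geq \frac{2z(V) - 2d}{T} = d + \frac{2(t-d)}{T}
> d,$$
a contradiction.  The second form of the bound follows by subtracting
the first from ${n \choose 2}$. $\Box$

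Theorem~\ref{maintheorem} is now immediate.  A complex $C$ as in that
theorem has $n \geq 2d$ vertices, and its graph has Flores number at
most $d$ by Lemma~\ref{topology}.  Theorem~\ref{restate} gives the
stated bound, and by (\ref{joinedges}), this exceeds
$c_2(J_{d/2}(n))$ by at most $2n - 15d/16$.  The other two cases of
Lemma~\ref{topology} give the same bound for flag homology spheres of
any dimension $d-1$, and for flag complexes on at least $d$ vertices
in $\mathbb{R}^{d-1}$.

The gap between our bound and the conjecture comes from the terms
$2y_i^*$ in Lemma~\ref{pairs}, which reflect the fact that a class
with one vertex contains no pair.  We do not know whether
Theorem~\ref{restate} remains true with $n^2$ in place of $(n-d)^2$.
Joins of cycles of equal length would attain that bound.

Finally, we turn to larger faces.  For $0 \leq i \leq d-2$, put
$$\rho_i(d) = \frac{(d-i)(d-i-1)}{d(d-1)}.$$
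These numbers are positive and decreasing in $i$, with $\rho_0(d) =
1$ and $\rho_1(d) = 1 - 2/d$.  They satisfy $\rho_i(d) =
\rho_1(d)\,\rho_{i-1}(d-1)$ for $i \geq 1$.

\begin{lemma}\label{cliques}
Let $G$ be a graph on $n$ vertices with $\varphi(G) \leq d$, let $1
\leq k \leq d-1$, and let $s = 7(k-1)/\rho_{k-1}(d)$.  Then
$$c_k(G) \leq \frac{(n+s)^k}{k!} \prod_{i=0}^{k-1} \rho_i(d).$$
\end{lemma}

Proof.  We use induction on $k$, the case $k=1$ being trivial.  Let
$k \geq 2$, and write $\theta = \rho_1(d)$.

Every subgraph of $G$ on $j \geq 1$ vertices has a vertex of degree
at most $\theta j + 6$.  For $j \geq d$, this follows from
Theorem~\ref{restate} by averaging, and for $j < d$, it holds because
$j - 1 \leq \theta j + 1$.  By repeatedly removing such a vertex, we
can order the vertices as $v_1, \dots, v_n$ so that $v_j$ has at most
$\theta j + 6$ neighbors among $v_1, \dots, v_{j-1}$.  Let $L_j$ be
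the subgraph induced on these neighbors.  Then $\varphi(L_j) \leq
d-1$, and classifying cliques by their last vertex gives $c_k(G) =
\sum_j c_{k-1}(L_j)$.

Apply the inductive hypothesis to $L_j$, with $k-1$ and $d-1$ in
place of $k$ and $d$.  The corresponding value of $s$ is $s' =
7(k-2)\theta/\rho_{k-1}(d)$.  Since $\rho_{k-1}(d) \leq \theta \leq
1$, we have $\theta j + 6 + s' \leq \theta(j+s-1)$.  Therefore
$$c_k(G) \leq \frac{\theta^{k-1}}{(k-1)!} \prod_{i=0}^{k-2}
\rho_i(d-1) \sum_{j=1}^n (j+s-1)^{k-1}.$$
The sum is at most $(n+s)^k/k$, by comparison with an integral, and
$\theta^{k-1}\prod_{i=0}^{k-2}\rho_i(d-1) =
\prod_{i=0}^{k-1}\rho_i(d)$. $\Box$

Proof of Theorem~\ref{higher}.  Since $k \leq d/4$, we have
$\rho_{k-1}(d) \geq 1/2$, so $s \leq 14k$ in Lemma~\ref{cliques}.
For $0 \leq i < k$, we have $1 - 2i/d \geq 1/2$, and hence
$$\rho_i(d) \leq \Big(1 - \frac{i}{d}\Big)^2 \leq \Big(1 -
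\frac{2i}{d}\Big)\Big(1 + \frac{2i^2}{d^2}\Big).$$
Write $X = \frac{n^k}{k!}\prod_{i=0}^{k-1}(1 - 2i/d)$.  Then
Lemmas~\ref{topology} and~\ref{cliques} give
$$c_k(C) \leq \exp\Big(\frac{14k^2}{n} + \frac{k^3}{d^2}\Big)X.$$

For a lower bound on $c_k(J_{d/2}(n))$, choose $k$ vertices in turn
from distinct cycles.  After $i$ of them have been chosen, the number
of choices for the next is at least
$$n - i\Big(\frac{2n}{d} + 1\Big) \geq n\Big(1 -
\frac{2i}{d}\Big)\Big(1 - \frac{2i}{n}\Big).$$
As $n \geq 2d$, we have $2i/n \leq 1/4$, and so $1 - 2i/n \geq
e^{-4i/n}$.  Thus $c_k(J_{d/2}(n)) \geq e^{-2k^2/n}X$, and comparing
the two estimates proves the theorem. $\Box$

\end{document}
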